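\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{fk}{The Flicker--Kazhdan correspondence}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\tp}{\widetilde{\varpi}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Of}{\mathcal O}
\newcommand{\Pf}{\mathfrak p}
\newcommand{\cT}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A non-abelian Hasse--Davenport product relation\\ for coverings of general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
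We prove a Hasse--Davenport product relation for the local coefficients matrices of irreducible genuine representations of Savin's covers of $p$-adic general linear groups, of any odd degree $n$. In every residual characteristic, a product of $n$ shifted matrices acts on a distinguished subspace by the Rankin--Selberg $\gamma$-factor of the metaplectic lifts. For tame covers we then compute the determinant of the local coefficients matrix of two supercuspidal representations, one of which has rank prime to $n$.
\end{abstract}

\section{Introduction}

Let $n$ be an odd divisor of $q-1$. For a non-trivial character $\psi$ of $\mathbb F_q$ and a character $\chi$ of $\mathbb F_q^*$ with $\chi^n\neq1$, the Hasse--Davenport product relation for Gauss sums reads
\begin{equation}\label{hd}
\prod_{\eta^n=1}G(\chi\eta,\psi)=q^{\frac{n-1}2}G(\chi^n,\psi_n),
\end{equation}
where $\psi_a(x)=\psi(ax)$. Szpruch \cite{Sz} extended it to Tate's $\epsilon$-factors over a $p$-adic field $F$ with $p\nmid 2n$, and found its representation theoretic meaning. On an $n$-fold cover Whittaker functionals are not unique, so Shahidi's local coefficient becomes a matrix. For the principal series of the $n$-fold cover of $SL_2(F)$ attached to $\chi$, the determinant of this matrix is
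\begin{equation}\label{sz}
\mu^{\frac{1-n}2}\,\gamma(1-ns,\chi^{-n},\psi_n),
\end{equation}
where $\mu$ is the Plancherel measure. The unramified case is due to Gao, Shahidi and Szpruch, see \cite{GSS}. The ramified case is equivalent to the $p$-adic form of \eqref{hd}.

The character $\chi^n$ is the Shimura lift of the inducing datum. Thus \eqref{sz} supports the hope for a Langlands--Shahidi theory of $\gamma$-factors on covering groups. Such a theory must treat supercuspidal data, and \cite[\S1]{GSS} asks what the matrix encodes for general data. To our knowledge, all determinants computed so far belong to principal series.

Our first aim is a product relation for arbitrary representations. Let $F$ be any $p$-adic field containing the $n^{th}$ roots of unity, with $n$ odd. Let $\wG_r$ be the $n$-fold Kazhdan--Patterson cover of $GL_r(F)$ in which the blocks of a Levi subgroup commute. Let $\pi$ and $\tau$ be irreducible genuine representations of $\wG_r$ and $\wG_t$, with twisted Jacquet modules $J(\pi)$, $J(\tau)$ and Flicker--Kazhdan lifts $\pi'$, $\tau'$. Put $\nu=|\det|$. The local coefficients matrix of $\pi\nu^s\times\tau$ is an endomorphism $M(s)$ of $J(\pi)\otimes J(\tau)$.

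Suppose that $\tau$ is supercuspidal. The Langlands quotient $\Theta(\tau)$ of $\tau\times\tau\nu^{-1/n}\times\dots\times\tau\nu^{-(n-1)/n}$ determines a line $\C\vartheta\subseteq J(\tau)^{\otimes n}$. Theorem \ref{main} states that for all $x\in J(\pi)$,
\begin{multline}\label{prod}
M_{0,n}(s)\,M_{0,n-1}\bigl(s+\tfrac1n\bigr)\cdots M_{0,1}\bigl(s+\tfrac{n-1}n\bigr)(x\otimes\vartheta)\\
=\omega_{\pi'}(-1)^t\,\gamma(1-ns,\pi'^\vee\times\tau',\psi_n)\;x\otimes\vartheta .
\end{multline}
Here $M_{0,j}$ acts on $J(\pi)$ and on the $j^{th}$ copy of $J(\tau)$, $\omega_{\pi'}$ is the central character, and $\gamma$ is the Rankin--Selberg factor of \cite{JPSS}. There is no condition on the ranks or on the ramification, and $p$ may divide $2n$. The identity \eqref{hd} is a special case of \eqref{prod}, and the analog of \eqref{prod} over $\C$ is Gauss's multiplication formula.

Our second aim is the determinant. Suppose that $p\nmid n$, that $\pi$ and $\tau$ are supercuspidal and that $\gcd(n,t)=1$. Theorem \ref{det} states that
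\begin{equation}\label{detintro}
\det M(s)=\Bigl(\mu(\pi,\tau,s)^{\frac{1-n}2}\,\omega_{\pi'}(-1)^t\,\gamma(1-ns,\pi'^\vee\times\tau',\psi_n)\Bigr)^{\dim J(\pi)} .
\end{equation}
So the pattern \eqref{sz} persists for supercuspidal data, including the root number.

The proofs of \eqref{sz} compute the entries of the matrix, and we have no such formulas for supercuspidal data. We use instead that the left side of \eqref{prod} satisfies a global functional equation. The passage to \eqref{detintro} is local. A growth estimate for generalized Steinberg representations gives the degree of $\det M(s)$. The equality case of Jensen's inequality then shows that, unless $\pi$ is an unramified twist of $\tau$, the whole matrix is homogeneous in $q^{-s}$.

We build on several earlier ideas. The representations $\Theta(\tau)$ are due to Kazhdan and Patterson \cite{KP} for $t=1$ and to Suzuki \cite{Su} in general. Their unramified Whittaker functions are the subject of the Bump--Hoffstein conjecture, see \cite{Ga}. Ginzburg \cite{Gi} and Kaplan \cite{Ka} use them to construct Rankin--Selberg integrals on covers. We know of no comparison of the resulting factors, or of local coefficients matrices, with the factors of the lifts for supercuspidal data. Our local-global argument follows Shahidi \cite{Sh90}. Brubaker, Buciumas and Bump \cite{BBB} identified the unramified matrices with $R$-matrices of quantum affine $\mathfrak{gl}_n$. In that language the left side of \eqref{prod} is a quantum determinant, and Lemma \ref{cross} is a form of crossing symmetry. The two deep inputs are the correspondence of Flicker and Kazhdan \cite{FK} and a dimension formula of Zou \cite{Z2}.

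Section \ref{prelim} fixes notation and states the results we quote. Section \ref{rankone} contains the computations for $r=t=1$, and Section \ref{global} the global constructions. We prove \eqref{prod} in Section \ref{mainsec} and \eqref{detintro} in Section \ref{app}, which ends with the cases we do not cover.

\section{Preliminaries and preparations}\label{prelim}

\subsection{Groups and representations}

Throughout, $n>1$ is odd and $F$ is a $p$-adic field containing the group $\mu_n$ of $n^{th}$ roots of unity. We write $\Of$, $\Pf$, $\varpi$ and $q$ for the ring of integers, its maximal ideal, a uniformizer and the size of the residue field. We fix a non-trivial character $\psi$ of $F$ and use $\psi$-self dual measures. We call $\psi$ normalized if its conductor is $\Of$.

Let $\wG_r$ be the $n$-fold cover of $G_r=GL_r(F)$ constructed in \cite{KP}, \cite{BLS}, with twisting parameter $c=\frac{n-1}2$. Up to an automorphism of $\mu_n$ this is Savin's cover. Since $n$ divides $2c+1$, distinct diagonal blocks commute in $\wG_r$, and the commutator of a scalar matrix $a$ with $g$ is the Hilbert symbol $(a,\det g)_n^{-1}$. Unipotent subgroups lift uniquely to $\wG_r$. So does the group of permutation matrices, since its first two cohomology groups with coefficients in $\mu_n$ vanish. We identify any diagonal block of size $t$ with $\wG_t$ by conjugating the upper left block with a permutation matrix.

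We fix an embedding $\mu_n\hookrightarrow\C^*$. Representations of covers are smooth and genuine, and ``cuspidal'' means irreducible supercuspidal. Normalized parabolic induction gives an associative product $\pi\times\tau$. For the Zelevinsky and Langlands classifications and for intertwining operators on covers we refer to \cite{KLZ}, \cite{BJ} and \cite{Li}.

For $a\in F^*$ let $\ta$ be a lift of $a$ to $\wG_1$. We also write $\ta$ for the scalar element $(\ta,\dots,\ta)$ of $\wG_r$. The element $\ta^n$ is central and does not depend on the lift. For irreducible $\pi$ we define a character of $F^*$ by $\omega_\pi(a)=\pi(\ta^n)$. An irreducible representation $\sigma$ of $\wG_1$ is finite dimensional and is determined by $\omega_\sigma$.

\subsection{Local coefficients matrices}

Let $N$ be the upper triangular unipotent group, with the character $\psi(u)=\psi(\sum u_{i,i+1})$. Let $J(\pi)$ be the space of $(N,\psi)$-coinvariants of $\pi$, and let $[x]$ be the image in it of $x\in\pi$. The functor $J$ is exact, and $J(\pi)$ is finite dimensional if $\pi$ has finite length. The elements $\ta$ commute with unipotent and permutation matrices. In particular they act on $J(\pi)$.

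Let $\pi$ and $\tau$ be representations of $\wG_r$ and $\wG_t$ of finite length. Put
$$w=\begin{pmatrix}0&I_r\\ I_t&0\end{pmatrix},\qquad u(Y)=\begin{pmatrix}I_t&Y\\0&I_r\end{pmatrix},$$
and for $f\in\pi\times\tau$ put
$$\Omega(f)=\int[f(wu(Y))]\,\psi^{-1}(u(Y))\,dY,\qquad Af(g)=\int f(wu(Y)g)\,dY .$$
The first integral stabilizes on large compact subgroups and gives an isomorphism $J(\pi\times\tau)\simeq J(\pi)\otimes J(\tau)$, see \cite{Ba}. The functions supported in the open cell already map onto this space. The second integral, continued meromorphically and followed by the interchange of the tensor factors, is the standard intertwining operator to $\tau\times\pi$.

The local coefficients matrix is the endomorphism $M(\pi,\tau,s,\psi)$ of $J(\pi)\otimes J(\tau)$ defined by
$$\Omega(Af)=M(\pi,\tau,s,\psi)\,\Omega(f),\qquad f\in\pi\nu^s\times\tau,$$
where $J(\pi)$ is written first on both sides. Up to the choice of $w$, it is the transpose of the matrix studied in \cite{GSS} and \cite{Sz}. It is rational in $q^{-s}$ and functorial in $\pi$ and $\tau$, so it passes to subquotients. Also $M(\pi,\tau\nu^{-b},s)=M(\pi,\tau,s+b)$. The factorization of intertwining operators gives
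\begin{equation}\label{mult}
\begin{aligned}
M(\pi,\tau_1\times\tau_2,s)&=M(\pi,\tau_2,s)M(\pi,\tau_1,s),\\
M(\pi_1\times\pi_2,\tau,s)&=M(\pi_1,\tau,s)M(\pi_2,\tau,s),
\end{aligned}
\end{equation}
each matrix acting on its own two tensor factors. For irreducible $\pi$ and $\tau$, the composite of the two intertwining operators is a scalar $\mu(\pi,\tau,s,\psi)^{-1}$. Thus $M(\tau,\pi,-s)M(\pi,\tau,s)=\mu(\pi,\tau,s)^{-1}$.

Suppose that $r=t$ and that $\pi$ is irreducible. The identity
$$wu(X)w=u(X^{-1})\diag(-X^{-1},X)\,w\,u(X^{-1})$$
is the conjugate of its case $X=1$ by $\diag(1,X)$. So it holds in the cover up to a constant in $\mu_n$, when both entries $X$ are given the same lift. This constant drops out of every use we make of it, and we suppress it. For $f$ supported in the open cell and $\operatorname{Re}s\gg0$ we get, before the interchange of factors,
\begin{equation}\label{cell}
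Af(wu(Y))=\omega_\pi(-1)\int_{G_t}|\det X|^s\bigl(\pi(X)\otimes\tau(X)^{-1}\bigr)f(wu(Y+X))\,d^*X .
\end{equation}
For $r=t=1$ this gives the principal value integral
\begin{equation}\label{tate}
M(\pi,\tau,s,\psi)=\omega_\pi(-1)\int_{F^*}\psi(y)|y|^s\,\pi(y)\otimes\tau(y)^{-1}\,d^*y .
\end{equation}

\begin{lem}\label{psi}
For $a\in F^*$, the matrix $M(\pi,\tau,s,\psi_a)$ is conjugate to
$$|a|^{rt(\frac12-s)}\bigl(\pi(\ta)^{-t}\otimes1\bigr)M(\pi,\tau,s,\psi)\bigl(1\otimes\tau(\ta)^r\bigr).$$
\end{lem}

\begin{proof}
Absorb $\nu^s$ into $\pi$ and put $d_r=\diag(\ta^{r-1},\dots,\ta,1)$. We identify the coinvariants for $\psi_a$ with those for $\psi$ by means of $\pi(d_r)\otimes\tau(d_t)$. A change of variables gives $\Omega_\psi(d_{r+t}f)=\kappa\,(1\otimes\tau(\ta)^r)\Omega_{\psi_a}(f)$ on $\pi\times\tau$, where $\kappa$ is a power of $|a|$. On $\tau\times\pi$ the same formula holds with $\pi(\ta)^t\otimes1$ and the same $\kappa$. Finally, $A$ commutes with $d_{r+t}$, and passing from $\psi$ to $\psi_a$ multiplies $A$ by $|a|^{rt/2}$.
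\end{proof}

\subsection{Rankin--Selberg factors and the metaplectic correspondence}

For representations $\pi'$ and $\tau'$ of the linear groups $G_r$ and $G_t$ put
$$\Gamma(\pi',\tau',s,\psi)=\omega_{\pi'}(-1)^t\,\gamma(1-s,\pi'^\vee\times\tau',\psi).$$
This function is multiplicative and depends only on the cuspidal supports. By \cite{Sh84}, for generic representations it is the $1\times1$ matrix obtained from the definitions above with $n=1$. We have
\begin{equation}\label{plin}
\mu(\pi',\tau',s)^{-1}=\Gamma(\pi',\tau',s)\Gamma(\tau',\pi',-s)=\frac{\Gamma(\pi',\tau',s)}{\Gamma(\pi',\tau',s+1)} .
\end{equation}

We use the following results of \cite[\S\S26--28]{FK}; see also \cite[\S3]{Z1}. The fundamental lemma needed there is reduced in \cite[\S12]{FK} to a statement on linear groups, for which see \cite{Wa}.

\begin{fk}\leavevmode
\begin{enumerate}
\item There is a bijection $\delta\mapsto\delta'$, defined by a character identity, from the essentially square integrable representations of $\wG_r$ to those of $G_r$ whose central character is trivial on $\mu_n$. It satisfies $\omega_{\delta'}=\omega_\delta$ and $(\delta\chi)'=\delta'\chi^n$. If $\delta'$ is cuspidal, so is $\delta$. The converse holds if $\gcd(n,r)=1$.
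\item Let $k\supseteq\mu_n$ be a number field and let $\Pi$ be a unitary genuine cuspidal automorphic representation of $\wG_r(\A_k)$. If $r>1$, suppose that at two finite places $\Pi_v$ is cuspidal and has a cuspidal lift. Then there is a unitary cuspidal automorphic representation $\Pi'$ of $GL_r(\A_k)$ such that at every place
$$\Pi_v\simeq\delta_1\times\dots\times\delta_l,\qquad \Pi'_v\simeq\delta'_1\times\dots\times\delta'_l,$$
with $\delta_i$ essentially square integrable. At a complex place the cover splits, the $\delta_i$ are characters and $\delta_i'=\delta_i^n$.
\end{enumerate}
\end{fk}

For $r=1$ both statements are elementary, with $\delta'=\omega_\delta$. If an irreducible $\pi$ is a subquotient of $\rho_1\times\dots\times\rho_l$ with $\rho_i$ cuspidal, we put $\pi'=\rho_1'\times\dots\times\rho_l'$. Only its cuspidal support will matter.

\subsection{The representations $\Theta(\tau)$}

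For cuspidal $\tau$ let $\Theta(\tau)$ be the Langlands quotient of $\tau\times\tau\nu^{-1/n}\times\dots\times\tau\nu^{-(n-1)/n}$. It is the image of the long intertwining operator, and it is the unique irreducible subrepresentation of
$$\tau\nu^{-(n-1)/n}\times\dots\times\tau\nu^{-1/n}\times\tau .$$
Hence $J(\Theta(\tau))\subseteq J(\tau)^{\otimes n}$. By \eqref{mult}, $M(\pi,\Theta(\tau),s)$ is the restriction to $J(\pi)\otimes J(\Theta(\tau))$ of the product on the left side of \eqref{prod}. If $\tau$ is irreducible with cuspidal support $\rho_1,\dots,\rho_l$, we put $\Theta(\tau)=\Theta(\rho_1)\times\dots\times\Theta(\rho_l)$.

Suppose that $p\nmid n$ and that $\tau$ and $\tau'$ are cuspidal. Then $\tau\nu^s\times\tau$ is reducible exactly when $\tau\nu^s\simeq\tau\nu^{\pm1/n}$, see \cite[\S3]{Z1}. Let $Z_k$ be the irreducible subrepresentation of $\tau\times\tau\nu^{1/n}\times\dots\times\tau\nu^{(k-1)/n}$, and let $L_k$ be its irreducible quotient, which is essentially square integrable. Thus $\Theta(\tau)$ is an unramified twist of $Z_n$. In this situation Zou's formula (\cite{Z2}, see also \cite[\S4]{Z1}) reads
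\begin{equation}\label{zou}
\dim J(L_k)=\binom{k+n-1}k .
\end{equation}
For $k\geq1$ we have Zelevinsky's identity in the Grothendieck group,
\begin{equation}\label{zel}
\sum_{i=0}^k(-1)^i\,Z_i\times L_{k-i}\nu^{i/n}=0 .
\end{equation}
Indeed, each ordering of the $k$ cuspidal factors occurs once in the Jacquet module of their product, so it suffices to compare Jacquet modules. That of $Z_i$ is the increasing ordering and that of $L_{k-i}$ is the decreasing one. Splitting the $i^{th}$ term according to the relative position of $\tau\nu^{(i-1)/n}$ and $\tau\nu^{i/n}$ makes the sum telescope. From \eqref{zou} and \eqref{zel} we get
\begin{equation}\label{dimz}
\dim J(Z_k)=\binom nk .
\end{equation}

We return to general $F$ and define
$$R(\pi,\tau,s,\psi)=\frac{M(\pi,\Theta(\tau),s,\psi)}{\Gamma(\pi',\tau',ns,\psi_n)},\qquad Q(\pi,\tau,s)=\frac{\mu(\pi,\tau,s,\psi)}{\mu(\pi',\tau',ns,\psi_n)} .$$
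Our task is to prove that $R=\Id$. Both $R$ and $Q$ are multiplicative, and $Q$ does not depend on $\psi$. For cuspidal $\tau$ let $\varepsilon_\tau(a)$ be the restriction of $\omega_\tau(a)^{-1}\tau(\ta)^{\otimes n}$ to $J(\Theta(\tau))$. It is the identity if $a\in F^{*n}$. Applying Lemma \ref{psi} to the numerator and to the denominator of $R$, we find that
\begin{equation}\label{rpsi}
R(\pi,\tau,s,\psi_a)\ \text{ is conjugate to }\ R(\pi,\tau,s,\psi)\bigl(1\otimes\varepsilon_\tau(a)^r\bigr).
\end{equation}

\section{Computations in the case $r=t=1$}\label{rankone}

\begin{lem}\label{unram}
Suppose that $p\nmid n$ and that $\sigma_1,\sigma_2$ are unramified irreducible representations of $\wG_1$. Then $\dim J(\Theta(\sigma_2))=1$, and $R=\Id$ and $Q=1$ for the pair $(\sigma_1,\sigma_2)$ and every $\psi$.
\end{lem}

\begin{proof}
The assertion on $Q$ is the Gindikin--Karpelevich formula \cite[\S I.2]{KP}. After shifting $s$ we may assume that $\sigma_1=\sigma_2=\sigma$ and $\omega_\sigma=1$. Suppose first that $\psi$ has conductor $\Pf$.

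The space of $\sigma$ has a basis $e_i=\sigma(\tp)^ie_0$, $i\in\Z/n$, on which a unit $u$ acts by $\eta(u)^i$, where $\eta$ has order $n$. For $y=\varpi^ku$, the operator $\sigma(y)\otimes\sigma(y)^{-1}$ sends $e_i\otimes e_j$ to $\eta(u)^{i-j+k}e_{i+k}\otimes e_{j-k}$. So only $k=0$ and the positive $k\equiv j-i \pmod n$ contribute to \eqref{tate}, and
\begin{align*}
M(s)(e_i\otimes e_i)&=\gamma(1-ns,1,\psi)\,e_i\otimes e_i,\\
M(s)(e_i\otimes e_j)&=g(i-j)\,e_i\otimes e_j+b_{ij}(s)\,e_j\otimes e_i\qquad(i\neq j).
\end{align*}
Here $g(k)=\int_{\Of^*}\psi(u)\eta^k(u)\,du$ satisfies $g(k)g(-k)=1$. If $0<m<n$ and $m\equiv j-i$, then $b_{ij}(s)=q^{\frac12}(1-q^{-1})q^{-ms}(1-q^{-ns})^{-1}$. In particular $b_{ij}:=b_{ij}(\frac1n)=q^{\frac12-\frac mn}$.

Since $\gamma(0,1,\psi)=0$, the image of the intertwining operator at $s=\frac1n$ has coinvariants spanned by the vectors $b_{ij}e_i\otimes e_j+g(i-j)e_j\otimes e_i$ with $i\neq j$. The vectors for $(i,j)$ and $(j,i)$ are proportional. Let $\vartheta=\sum c(k_1,\dots,k_n)e_{k_1}\otimes\dots\otimes e_{k_n}$ belong to $J(\Theta(\sigma))$. It lies in this image in each pair of adjacent factors. Hence $c(\dots,i,i,\dots)=0$ and
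$$c(\dots,j,i,\dots)=g(i-j)\,b_{ij}^{-1}\,c(\dots,i,j,\dots).$$
Thus $c$ is supported on the permutations of $\Z/n$ and is determined by any one of its values there. As $\Theta(\sigma)$ is generic \cite[\S I.3]{KP}, $J(\Theta(\sigma))$ is a line $\C\vartheta$. Moving the index $0$ from the first place to the last gives
$$\frac{c(1,\dots,n-1,0)}{c(0,1,\dots,n-1)}=\prod_{j=1}^{n-1}g(-j)\,q^{\frac jn-\frac12}=1 .$$
So $\sigma(\tp)^{\otimes n}$ fixes $\vartheta$. A unit acts on $\vartheta$ through $\eta^{n(n-1)/2}=1$. Therefore $\varepsilon_\sigma=1$, and by \eqref{rpsi} it suffices to treat the present $\psi$.

The operator $R$ commutes with the scalar elements $\ta$, so it is a scalar by Schur's lemma. Fix a permutation $(k_1,\dots,k_n)$ and put $i=k_n$. We apply the product in \eqref{prod} to $e_i\otimes\vartheta$ and compute the coefficient of $e_i\otimes e_{k_1}\otimes\dots\otimes e_{k_n}$. None of the first $n-1$ steps can exchange two indices, since the first exchange would leave $i$ in a place $j<n$. The last step acts on $e_i\otimes e_i$. So the coefficient is
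$$c(k_1,\dots,k_n)\,\gamma(1-ns,1,\psi)\prod_{j<n}g(i-k_j)=c(k_1,\dots,k_n)\,\gamma(1-ns,1,\psi).\qedhere$$
\end{proof}

The next lemma is a stationary phase computation of the kind used in \cite[Lemma 4.16]{De}. It allows $p\mid n$.

\begin{lem}\label{ram}
For every $F$ and $\psi$ there are irreducible representations $\sigma_1,\sigma_2$ of $\wG_1$ with $R(\sigma_1,\sigma_2,s,\psi)=\Id$.
\end{lem}

\begin{proof}
Choose $k$ so large that $U=1+\Pf^k\subseteq F^{*n}$, that $\log$ maps $U$ isomorphically onto $\Pf^k$, and that $x-\log(1+x)=\frac12h(x)^2$ for a measure preserving bijection $h$ of $\Pf^k$. Let $c\in F^{*n}$ have large absolute value. Let $\chi$ be a character of $F^*$ with $\chi(u)=\psi(-c\log u)$ on $U$. Take any $\sigma_2=\sigma$ and put $\sigma_1=\sigma\chi$.

The function $\sigma(y)\otimes\sigma(y)^{-1}$ is constant on the cosets of $U$ and is the identity on $cU$. The part of \eqref{tate} over $yU$ is a multiple of $\int_{\Pf^k}\psi\bigl(yx-c\log(1+x)\bigr)dx$. If $y\notin cU$, the derivative of the phase has absolute value at least $q^{-k}|c|$ everywhere, and the integral vanishes once $|c|$ is large. Hence $M(\sigma_1,\sigma_2,s,\psi)$ is the scalar
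$$\omega_{\sigma_1}(-1)\,\psi(c)\chi(c)\,|c|^{s-\frac12}\,\gamma_W(c),$$
where $\gamma_W(c)$ is the Weil index of $x\mapsto\psi(cx^2/2)$. The same computation for $\chi^n$ and $\psi_n$ gives
$$\Gamma(\sigma_1',\sigma_2',ns,\psi_n)=\omega_{\sigma_1}(-1)\,\psi(c)^n\chi(c)^n\,|c|^{ns-\frac12}\,\gamma_W(nc).$$
It remains to check that $\gamma_W(c)^n=\gamma_W(nc)$. Let $\zeta\in F$ be a primitive $n^{th}$ root of unity. The substitution $x_j=\sum_l\zeta^{jl}y_l$ turns $\sum_{j\in\Z/n}x_j^2$ into $n\sum_ly_ly_{-l}$. This is $ny_0^2$ plus a hyperbolic form.
\end{proof}

\begin{remark}\label{complex}
Over $\C$ the cover splits, and the local coefficient of a generic constituent of a principal series is the product of the rank one factors \cite{Sh10}. For characters, Gauss's multiplication formula gives
$$\prod_{j=0}^{n-1}\Gamma\bigl(\chi_1,\chi_2,s+\tfrac jn,\psi\bigr)=\Gamma(\chi_1^n,\chi_2^n,ns,\psi_n).$$
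Dividing this by its translate by $\frac1n$ gives the corresponding identity for $\mu$. Thus $R=Q=1$ at complex places.
\end{remark}

\begin{lem}\label{sph}
Suppose that $p\nmid n$ and that $\psi$ is normalized. Let $\pi$ and $\tau$ be irreducible unramified principal series whose exponents have real parts in $(-\frac1{2n},\frac1{2n})$. Let $\Theta_0$ be the spherical constituent of $\Theta(\tau)$ and let $x^0\in\pi\otimes\Theta_0$ be spherical. Let $f\in\pi\nu^s\times\Theta_0$ and $f'\in\Theta_0\times\pi\nu^s$ be the spherical vectors with value $x^0$ at $1$. Then
$$Af=\frac{L(ns,\pi'\times\tau'^\vee)}{L(ns+n,\pi'\times\tau'^\vee)}f',\qquad \Omega(f)=\frac{[x^0]}{L(ns+n,\pi'\times\tau'^\vee)},\qquad \Omega(f')=\frac{[x^0]}{L(1-ns,\pi'^\vee\times\tau')} .$$
\end{lem}

\begin{proof}
The first formula is the telescoped Gindikin--Karpelevich formula. By Lemma \ref{unram} and \eqref{mult}, $M(\pi,\Theta_0,s)$ is the scalar $L(ns,\pi'\times\tau'^\vee)/L(1-ns,\pi'^\vee\times\tau')$. Therefore
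$$L(ns+n,\pi'\times\tau'^\vee)\,\Omega(f)=L(1-ns,\pi'^\vee\times\tau')\,\Omega(f').$$
By the Iwasawa decomposition, $\Omega(f)$ is a polynomial in $q^{-s}$ and $\Omega(f')$ is a polynomial in $q^s$. Both have constant term $[x^0]$, which comes from the integral matrices $Y$. The two $L$-functions have no common pole. So the displayed rational function of $q^{-s}$ is regular on the whole Riemann sphere, and it equals $[x^0]$.
\end{proof}

\section{Global constructions}\label{global}

Let $k\supseteq\mu_n$ be a number field, necessarily totally complex, with adele ring $\A$. In this section $\psi$ is a non-trivial character of $\A/k$. We write $\Lambda(\varphi)$ for the $\psi$-Whittaker coefficient of an automorphic form $\varphi$ at the identity.

Call a Bernstein component \emph{regular} if it contains $\sigma_1\times\dots\times\sigma_r$, where the $\sigma_i$ are irreducible representations of $\wG_1$, no two of which are unramified twists of each other. Products of this form are irreducible and do not depend on the order of the factors. The unitary ones are tempered.

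Fix non-empty finite sets $S_0\subseteq S_1$ of finite places, with $S_1$ containing the divisors of $n$. \emph{Local data of rank $r$} consist of a cuspidal $\pi_v$ for each $v\in S_0$ and a regular component for each $v\in S_1\setminus S_0$. If $r>1$, we require that $\pi'_v$ be cuspidal at two places of $S_0$ not dividing $n$. A unitary cuspidal automorphic representation \emph{realizes} the data if it lies in the prescribed Bernstein component at each $v\in S_1$ and is unramified at the other finite places. It then has a cuspidal lift. The Jacquet--Shalika bounds \cite{JS} for the lift show that all its local exponents have real parts in $(-\frac1{2n},\frac1{2n})$.

We need a standard fact on a local cuspidal representation $\pi$:
\begin{equation}\label{nondeg}
[x]\neq0\ \Longrightarrow\ \int_N\langle\pi(u)x,x^\vee\rangle\psi^{-1}(u)\,du\neq0\ \text{ for some }x^\vee\in\pi^\vee .
\end{equation}
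To see it, let $\wG^0$ be the subgroup on which $|\det|=1$. The Whittaker functions of $\pi$ are compactly supported on $N\backslash\wG^0$. Since $\pi|_{\wG^0}$ is projective, they lift equivariantly to compactly supported functions on $\wG^0$, and these are matrix coefficients.

\begin{lem}\label{globalize}
Fix local data of rank $r$, and let $x\in\bigotimes_{v\in S_0}\pi_v$ satisfy $[x]\neq0$. There are a realization $\Pi$ of the data, and an identification of $\bigotimes_{v\in S_0}\Pi_v$ with an unramified twist of $\bigotimes_{v\in S_0}\pi_v$, such that $\Lambda(x\otimes y)\neq0$ for some $y\in\bigotimes_{v\notin S_0}\Pi_v$.
\end{lem}

\begin{proof}
We use a Poincar\'e series as in \cite[\S5]{Sh90}. We choose a compactly supported genuine function $f$ on $\wG_r(\A)$, each of whose factors has non-zero integral against $\psi^{-1}$ over $N$. On $S_0$ take the restriction to $\prod_v\wG_v^0$ of a matrix coefficient of $x$, using \eqref{nondeg}. At $v\in S_1\setminus S_0$ take a function in the prescribed component, which is possible because the component is generic. At the other finite places take the unit of the Hecke algebra of a suitable diagonal conjugate of $GL_r(\Of_v)$. At infinity take a function supported near $1$.

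The function $\varphi(g)=\sum_{\gamma\in GL_r(k)}f(\gamma g)$ is cuspidal, and
$$\Lambda(\varphi)=\sum_{\gamma\in GL_r(k)/N(k)}\int_{N(\A)}f(\gamma u)\psi^{-1}(u)\,du .$$
Since $GL_r/N$ is quasi-affine, finitely many cosets contribute. After shrinking the support at infinity only the trivial one does, so $\Lambda(\varphi)\neq0$. Hence $\Lambda$ is non-zero on the projection of $\varphi$ to some unitary cuspidal $\Pi$, which realizes the data. This projection depends $\prod_v\wG^0_v$-equivariantly on $x$. By Clifford theory, the equivariant maps from $\bigotimes_{S_0}\pi_v$ to $\bigotimes_{S_0}\Pi_v$ are spanned by isomorphisms from unramified twists of $\bigotimes_{S_0}\pi_v$. One of these isomorphisms has the required property.
\end{proof}

The construction in the next lemma is Suzuki's \cite{Su}, and the uniqueness argument follows \cite[\S II.2]{KP}.

\begin{lem}\label{theta}
Let $\cT$ realize local data of rank $t$. There is an irreducible representation $\Theta$, which is a twist by a power of $\nu$ of a discrete automorphic representation of $\wG_{nt}(\A)$, with the following properties.
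\begin{enumerate}
\item $\Theta_v$ is a subquotient of $\Theta(\cT_v)$ at every finite place. It equals $\Theta(\cT_v)$ for $v\in S_0$ and is spherical for finite $v\notin S_1$. At infinity it is a quotient of $\cT_v\times\dots\times\cT_v\nu^{-(n-1)/n}$.
\item $\Lambda$ is non-zero on $\Theta$, and $\dim J(\Theta_v)=1$ at every finite place.
\end{enumerate}
\end{lem}

\begin{proof}
We use the theory of Eisenstein series in \cite{MW}, which includes covers. Consider the series $E(f,\lambda)$ induced from $\cT\nu^{\lambda_1}\otimes\dots\otimes\cT\nu^{\lambda_n}$ near the point $\lambda^0_i=\frac{n+1-2i}{2n}$. Its cuspidal constant term is a sum over permutations. Each term is a product of local intertwining integrals at the places of a finite set $S$, and of the quotients
$$\frac{L^S\bigl(n(\lambda_i-\lambda_j),\cT'\times\cT'^\vee\bigr)}{L^S\bigl(1+n(\lambda_i-\lambda_j),\cT'\times\cT'^\vee\bigr)}$$
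over the inversions $i<j$. The local integrals converge near $\lambda^0$, by the bound on the exponents, and are non-zero. By \cite{JS}, the quotient has a simple pole along $\lambda_i-\lambda_j=\frac1n$ if $j=i+1$, and otherwise it is regular and non-zero at $\lambda^0$.

So $\prod_i(\lambda_i-\lambda_{i+1}-\frac1n)E(f,\lambda)$ is holomorphic at $\lambda^0$, and only the longest permutation contributes to the constant term of its value. The value has exponent $-\lambda^0$, so it is square integrable. It is non-zero for some $f$ that is spherical at all finite $v\notin S_1$. Take an irreducible summand of the space of values in which this vector has non-zero projection, and let $\Theta$ be its twist by $\nu^{-(n-1)/2n}$.

Each $\Theta_v$ is a quotient of $\cT_v\times\dots\times\cT_v\nu^{-(n-1)/n}$. For $v\in S_1$ it is the Langlands quotient. In the regular case we may group together the twists of each $\sigma_i$, which shows that it is a quotient of $\Theta(\cT_v)$. For finite $v\notin S_1$, the representations $\Theta_v$ and $\Theta(\cT_v)$ are spherical and have the same cuspidal support. This proves the first item.

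Let $S$ be a non-empty finite set of finite places. We claim that if $\xi\in\bigotimes_SJ(\Theta_v)$ is non-zero, then $\Lambda(\xi\otimes y)\neq0$ for some $y\in\bigotimes_{v\notin S}\Theta_v$. Suppose not, and let $P$ be the mirabolic subgroup. By the Bernstein--Zelevinsky filtration \cite[\S I.5]{KP}, $\bigotimes_S\Theta_v$ contains the $\widetilde P(k_S)$-module compactly induced from $\psi\otimes\C\xi$. Its Jacquet modules along proper standard unipotent radicals vanish, and its image in the coinvariants is $\C\xi$. Let $x\neq0$ belong to it. For any $y$, the form $\varphi=x\otimes y$ is cuspidal on $\widetilde P(\A)$. Its Fourier expansion gives
$$\varphi(1)=\sum_{\gamma\in N(k)\backslash P(k)}\Lambda(\gamma x\otimes\gamma y)=0 .$$
Translating $y$, we see that $\varphi$ vanishes on $GL_{nt}(k)\wG_{nt}(\A^S)$. This set is dense by weak approximation, which is a contradiction.

There is a finite place $v$ with $J(\Theta_v)\neq0$. This follows from Lemma \ref{unram} if $t=1$ and from \eqref{dimz} if $t>1$. The claim for $S=\{v\}$ shows that $\Lambda\neq0$. Outside $S_1$ the local Whittaker functionals are unique, by Lemma \ref{unram} at the finite places and by Shalika's theorem at the complex ones. So $\Lambda$ is the product of a functional on $\bigotimes_{S_1}J(\Theta_v)$ and a functional on the remaining factors. The claim for $S=S_1$ shows that the first functional is injective.
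\end{proof}

\begin{prop}\label{fe}
Fix local data of ranks $r$ and $t$, with cuspidal members $\pi_v$ and $\tau_v$. Assume that at each $v\in S_1\setminus S_0$ we have $R=\Id$ for all pairs of irreducible representations of $\wG_1$. Then, as functions of independent variables $s_v$,
$$\bigotimes_{v\in S_0}R(\pi_v,\tau_v,s_v,\psi_v)=\Id .$$
Moreover, $\prod_{v\in S_1}Q(\Pi_v,\cT_v,s_v)=1$ for any realizations $\Pi$ and $\cT$.
\end{prop}

\begin{proof}
Fix a realization $\cT$, and let $\Theta$ be as in Lemma \ref{theta}. Let $\Pi$ be any realization of the data of rank $r$. Consider the Eisenstein series induced from $\Pi\nu^s\otimes\Theta$ and from $\Theta\otimes\Pi\nu^s$. They satisfy $E(f)=E(Af)$, see \cite[VI.2]{MW}. Only the open cell contributes to their Whittaker coefficients, which are therefore obtained by applying $\Lambda=\Lambda_\Pi\otimes\Lambda_\Theta$ to the product of the local Jacquet integrals.

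Let $S$ be a large finite set of places, let $f$ be spherical outside $S$, and put $\xi=\Omega_S(f_S)$. Let $M_S$ be the tensor product of the local coefficients matrices at the places of $S$. By Lemma \ref{sph}, the equality of the two Whittaker coefficients reads
$$\frac{\Lambda(\xi\otimes x^0)}{L^S(ns+n,\Pi'\times\cT'^\vee)}=\frac{L^S(ns,\Pi'\times\cT'^\vee)}{L^S(ns+n,\Pi'\times\cT'^\vee)}\cdot\frac{\Lambda(M_S\,\xi\otimes x^0)}{L^S(1-ns,\Pi'^\vee\times\cT')} .$$
The Rankin--Selberg functional equation, written for the global character $\psi_n$, is
$$L^S(1-ns,\Pi'^\vee\times\cT')=L^S(ns,\Pi'\times\cT'^\vee)\prod_{v\in S}\Gamma(\Pi'_v,\cT'_v,ns,\psi_{v,n}).$$
At the places of $S\setminus S_0$ we have $R=\Id$, by \eqref{mult}, Lemma \ref{unram}, Remark \ref{complex} and the assumption. The vector $\xi$ and the set $S$ are arbitrary, and the $J(\Theta_v)$ are lines. We conclude that
\begin{equation}\label{eigen}
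\Lambda_\Pi\circ\bigotimes_{v\in S_0}R(\Pi_v,\cT_v,s,\psi_v)=\Lambda_\Pi .
\end{equation}

Now twist $\Pi$ by a unitary Hecke character $\chi$ that is unramified at all finite places. This does not change $\Lambda_\Pi$, and it shifts $s$ at $v$ according to $\chi_v(\varpi_v)$. The elements $\varpi_v$, $v\in S_1$, are multiplicatively independent in $\A^*/k^*\prod_v\Of_v^*$, since their archimedean components are trivial. So the tuples $(\chi_v(\varpi_v))_{v\in S_1}$ are dense in the compact torus. By rationality, \eqref{eigen} holds with independent variables $s_v$, and we may replace $\Pi_v,\cT_v$ by $\pi_v,\tau_v$ in it.

Suppose that $\bigotimes_{S_0}R(\pi_v,\tau_v,s_v,\psi_v)-\Id$ has a non-zero vector $[x]$ in its image for some $(s_v)$. Then \eqref{eigen} fails for the realization attached to $x$ in Lemma \ref{globalize}. This proves the first assertion.

The composite of the two global intertwining operators is the identity, both for $\Pi\nu^s\otimes\cT$ and for $\Pi'\nu^{ns}\otimes\cT'$. The unramified factors of the two identities agree. By Lemma \ref{unram} and Remark \ref{complex} we get $\prod_{S_1}Q(\Pi_v,\cT_v,s)=1$, and the variables separate as before.
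\end{proof}

\section{The main result}\label{mainsec}

\begin{thm}\label{main}
Let $n$ be odd and let $F$ be any $p$-adic field containing $\mu_n$. Let $\pi$ and $\tau$ be irreducible genuine representations of $\wG_r$ and $\wG_t$.
\begin{enumerate}
\item $J(\Theta(\tau))$ is a line, and
$$M(\pi,\Theta(\tau),s,\psi)=\Gamma(\pi',\tau',ns,\psi_n)\cdot\Id .$$
In particular, \eqref{prod} holds if $\tau$ is cuspidal.
\item If $\tau$ is cuspidal, then $\tau(\ta)^{\otimes n}$ acts on $J(\Theta(\tau))$ by $\omega_\tau(a)$.
\item If $p\nmid n$, then $\mu(\pi,\tau,s,\psi)=\mu(\pi',\tau',ns,\psi_n)$.
\end{enumerate}
\end{thm}

\begin{proof}
By multiplicativity we may assume that $\pi$ and $\tau$ are cuspidal. Choose a number field $k\supseteq\mu_n$ and a place $v_0$ with $k_{v_0}\simeq F$. By \eqref{rpsi} we may replace $\psi$ by $\psi_a$ with $a\in F^{*n}$. So we may assume that $\psi$ is the component at $v_0$ of a character of $\A/k$.

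Suppose first that $r=t=1$. Let $S_0=S_1$ consist of $v_0$ and the divisors of $n$. By Lemma \ref{theta}, $J(\Theta(\tau))$ is a line. By Proposition \ref{fe}, whose assumption is vacuous here, each $R(\pi_v,\tau_v,s_v,\psi_v)$ is a constant scalar, and the product of these scalars is $1$. We may change the data at one place while keeping the others. So the scalar at $v_0$ does not depend on $\pi$ and $\tau$, and by Lemma \ref{ram} it is $1$. This proves the first item for $r=t=1$ and all $F$ and $\psi$. In the same way, $Q$ is a constant depending only on the place.

Now let $r$ and $t$ be arbitrary. Choose two further places $u_1,u_2$ not dividing $n$. At each of them fix cuspidal representations of ranks $r$ and $t$ with cuspidal lifts. These exist because the linear groups have cuspidal representations with trivial central character. We apply Proposition \ref{fe} twice: first with $S_0=\{u_1,u_2\}$, and then with $S_0=\{v_0,u_1,u_2\}$ and the data $\pi,\tau$ at $v_0$. In both cases $S_1$ is the union of $S_0$ and the divisors of $n$. The assumption of the proposition holds by the previous paragraph, and $J(\Theta(\tau))$ is a line by Lemma \ref{theta}. We obtain
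$$R_{u_1}\otimes R_{u_2}=\Id,\qquad R_{v_0}\otimes R_{u_1}\otimes R_{u_2}=\Id .$$
The spaces at $u_1$ and $u_2$ are non-zero by \eqref{zou}, so $R_{v_0}=\Id$.

If $p\nmid n$, the divisors of $n$ contribute the same constant to the two products of the factors $Q$. Hence $Q_{v_0}=1$, which is the third item. The second item follows from the first and from \eqref{rpsi} with $r=1$.
\end{proof}

\begin{remark}
Let $p\nmid n$, let $\psi$ have conductor $\Pf$ and let $\sigma$ be as in the proof of Lemma \ref{unram}. Let $\chi$ be tamely ramified with $\chi^n$ ramified. By \eqref{tate}, $M(\sigma\chi,\sigma,s)$ is diagonal, with entry $\chi(-1)q^{-1/2}G(\chi\eta^{i-j},\psi)$ at $e_i\otimes e_j$. Since $\vartheta$ is supported on permutations, \eqref{prod} becomes exactly \eqref{hd}.
\end{remark}

\section{An application to determinants}\label{app}

In this section $p\nmid n$, and $\tau$ is a cuspidal representation of $\wG_t$ with $\gcd(n,t)=1$. Then $\tau'$ is cuspidal, and $V=J(\tau)$ has dimension $n$ by \eqref{zou}. The operators $\tau(\ta)$ have commutators $(a,b)_n^{-t}$. This is a perfect pairing on the group $F^*/F^{*n}$ of order $n^2$, so they act irreducibly on $V$.

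For an irreducible $\pi$ with $W=J(\pi)\neq0$ we abbreviate
$$T(s)=M(\pi,\tau,s,\psi),\qquad \Gamma(s)=\Gamma(\pi',\tau',s,\psi_n),\qquad \mu=\mu(\pi,\tau,s,\psi),\qquad z=q^{-s}.$$
By Theorem \ref{main} and \eqref{plin},
\begin{equation}\label{mu}
\mu^{-1}=\Gamma(ns)/\Gamma(ns+1).
\end{equation}
We write $\ord$ for the order of vanishing at $z=0$.

\subsection{The degree of the determinant and a trace identity}

\begin{lem}\label{degree}
$\ord\det T(s)=\dim W\cdot\ord\Gamma(ns)$.
\end{lem}

\begin{proof}
For $\rho$ of finite length put $\delta(\rho)=\ord\det M(\pi,\rho,s)$. This is additive in exact sequences and invariant under unramified twists. By \eqref{mult},
$$\delta(\rho_1\times\rho_2)=\delta(\rho_1)\dim J(\rho_2)+\dim J(\rho_1)\,\delta(\rho_2).$$
Put $\alpha(x)=\sum_{i\geq1}(-1)^i\delta(Z_i)x^i$ and $\beta(x)=\sum_{k\geq1}\delta(L_k)x^k$. By \eqref{dimz}, $\alpha$ is a polynomial of degree at most $n$. Applying $\delta$ to \eqref{zel} and using \eqref{zou} and \eqref{dimz} gives
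$$\alpha(x)(1-x)^{-n}+(1-x)^n\beta(x)=0 .$$

Choose $C$ so that the entries of $T^{\pm1}$ have order at least $-C$. The matrix $M(\pi,L_k,s)$ is the restriction of a product of $k$ shifts of $T$ to a subspace that does not depend on $s$. So it and its inverse have entries of order at least $-Ck$, and
$$|\delta(L_k)|\leq Ck\dim W\dim J(L_k)=O(k^n).$$
Thus $\beta(x)=O\bigl((1-x)^{-n-1}\bigr)$ as $x\to1^-$, and $(1-x)^{n-1}$ divides $\alpha$. As $\alpha(0)=0$, we get $\alpha(x)=-\delta(\tau)\,x(1-x)^{n-1}$. The coefficient of $x^n$ gives $\delta(Z_n)=\delta(\tau)$. Finally, $\delta(Z_n)=\dim W\cdot\ord\Gamma(ns)$ by Theorem \ref{main}.
\end{proof}

\begin{lem}\label{cross}
$\tr\bigl(T(s)^{-1}T(s+1)\bigr)=n\dim W\cdot\Gamma(ns+1)/\Gamma(ns)$.
\end{lem}

\begin{proof}
Let $Z$ be the irreducible subrepresentation of $\tau\nu^{-(n-1)/n}\times\dots\times\tau\nu^{-1/n}$. Put $U=J(Z)$, which has dimension $n$, and $B=M(\pi,Z,s)$. The representation $\Theta(\tau)$ lies in $Z\times\tau$ and in $\tau\nu^{-(n-1)/n}\times Z\nu^{1/n}$. So for a basis $(e_i)$ of $V$ we may write
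$$\vartheta=\sum_iu_i\otimes e_i=\sum_ie_i\otimes u_i',\qquad u_i,u_i'\in U .$$
These expressions define two non-zero maps $V^*\to U$, equivariant for the elements $\ta$ up to the same character. Since $V$ is irreducible, they are proportional isomorphisms. Hence $(u_i)$ is a basis of $U$, and $u_i'=\kappa u_i$ for a constant $\kappa\neq0$.

Write $S_{ij}$, $T_{ij}$ and $B_{ij}$ for the entries, in $\operatorname{End}(W)$, of $T(s)^{-1}$, $T(s+1)$ and $B$ in these bases. Theorem \ref{main} at $s$ says that $T(s)B$ acts on $W\otimes\sum u_i\otimes e_i$ by $\Gamma(ns)$. This means that $B_{ij}=\Gamma(ns)S_{ji}$. The theorem at $s+\frac1n$ says that $B\,T(s+1)$ acts on $W\otimes\sum e_i\otimes u_i$ by $\Gamma(ns+1)$. This means that $\sum_kB_{jk}T_{ik}=\delta_{ij}\Gamma(ns+1)$. Therefore $\sum_kS_{ki}T_{ik}=\Gamma(ns+1)/\Gamma(ns)$ for each $i$. Sum over $i$ and take the trace.
\end{proof}

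\subsection{Homogeneity}

The identity \eqref{stable} below is the analog for covers of a result of Lapid and Mao \cite[\S2]{LM}.

\begin{lem}\label{unitary}
If $\pi$ and $\tau$ are unitary and cuspidal, there is an inner product on $W\otimes V$ such that $T(s)^*T(s)=\mu^{-1}$ for $\operatorname{Re}s=0$, away from the poles.
\end{lem}

\begin{proof}
The form $\int_N\langle\pi(u)x,x'\rangle\psi^{-1}(u)\,du$ descends to $W$. It is a limit of positive multiples of the forms defined by orthogonal projections, so by \eqref{nondeg} it is an inner product. Do the same for $V$. Give the induced representations the invariant inner product $\int\langle f(wu(Y)),f'(wu(Y))\rangle\,dY$. Let $N_j$ be an increasing sequence of compact open subgroups exhausting the unipotent group $N$ of $\wG_{r+t}$. We claim that
\begin{equation}\label{stable}
\lim_j\int_{N_j}\langle uf,f'\rangle\,\psi^{-1}(u)\,du=\langle\Omega(f),\Omega(f')\rangle .
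\end{equation}
If $f$ or $f'$ lies in the kernel of $\Omega$, the integral vanishes for large $j$. So we may assume that both are supported in the open cell. By cuspidality the integrand then has compact support in $N$, and \eqref{stable} follows from Fubini's theorem.

For $\operatorname{Re}s=0$ the two intertwining operators are adjoint to each other \cite{Li}, so $A^*A=\mu^{-1}$. Now apply \eqref{stable} to $f,f'$ and to $Af,Af'$.
\end{proof}

\begin{lem}\label{homog}
Suppose that the cuspidal support of $\pi$ contains no unramified twist of $\tau$. Then there is an integer $e$ such that $\mu=q^e$, $\Gamma(s)=q^{es}\Gamma(0)$ and $T(s)=q^{es}T(0)$.
\end{lem}

\begin{proof}
By \eqref{mult} and twisting, we may assume that $\pi$ is cuspidal and that $\pi$ and $\tau$ are unitary. The intertwining operators in both directions are then holomorphic, so $T=\sum_jT_jz^j$ is a Laurent polynomial. By Theorem \ref{main}, $\Gamma$ has no poles. As $\pi'$ and $\tau'$ are square integrable, no pole of $L(s,\pi'\times\tau'^\vee)$ can cancel in $\Gamma$. So this $L$-factor is $1$ and $\Gamma(s)=q^{es}\Gamma(0)$ for an integer $e$. By \eqref{mu}, $\mu=q^e$.

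By Lemma \ref{unitary}, $T^{-1}=\mu\sum_jT_j^*z^{-j}$. In particular $\det T$ is a monomial. Put
$$p_j=\frac{\mu\tr(T_j^*T_j)}{n\dim W}\geq0 .$$
We take the constant terms in $z$ of three identities: $\tr(T^{-1}T)=n\dim W$, the identity $\tr(T^{-1}z\frac{dT}{dz})=\ord\det T$ combined with Lemma \ref{degree}, and Lemma \ref{cross}. They give
$$\sum_jp_j=1,\qquad \sum_jjp_j=-e,\qquad \sum_jq^{-j}p_j=q^e .$$
So equality holds in Jensen's inequality for the strictly convex function $j\mapsto q^{-j}$. Hence $p_j=0$ for $j\neq-e$.
\end{proof}

\subsection{The determinant}

\begin{thm}\label{det}
Let $n$ be odd and let $p\nmid n$. Let $\tau$ be a cuspidal representation of $\wG_t$ with $\gcd(n,t)=1$, and let $\pi$ be an irreducible representation of $\wG_r$. Assume that $\pi$ is cuspidal, or that its cuspidal support contains no unramified twist of $\tau$. Then
$$\det M(\pi,\tau,s,\psi)=\Bigl(\mu(\pi,\tau,s,\psi)^{\frac{1-n}2}\,\Gamma(\pi',\tau',ns,\psi_n)\Bigr)^{\dim J(\pi)} .$$
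\end{thm}

\begin{proof}
Suppose first that Lemma \ref{homog} applies. Let $a$ generate $\Of^*/\Of^{*n}$, and let $H=\tau(\ta)$ and $P=\tau(\tp)$ act on $V$. Their commutator is a primitive $n^{th}$ root of unity. So $H$ has $n$ distinct eigenlines, which $P$ permutes cyclically. Since $n$ is odd and $P^n=\omega_\tau(\varpi)$, we have $\det P=\omega_\tau(\varpi)$.

The operator $\tau(\ta)$ is an isomorphism from $\tau$ to its twist by an unramified character of order $n$. By functoriality and homogeneity, conjugation by $1\otimes H$ multiplies $T$ by an $n^{th}$ root of unity. Hence there is an integer $b$ such that $T(1\otimes P)^{-b}$ commutes with $1\otimes H$. In an eigenbasis of $H$, with matrix units $E_{ij}$, we therefore have
$$T(s)=\Bigl(\sum_{k}t_k\otimes E_{kk}\Bigr)(1\otimes P)^b,\qquad t_k=t_k(s)\in\operatorname{End}(W).$$
The scalar element $\tp$ of $\wG_{r+t}$ commutes with the intertwining operator, so $T$ commutes with $\pi(\tp)\otimes P$. It follows that the $t_k$ are conjugate to each other. If $\Delta$ is their common determinant, then
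$$\det T(s)=\Delta^n\,\omega_\tau(\varpi)^{b\dim W}.$$

Substitute the expression for $T$ in \eqref{prod}. We have $T(s+\frac jn)=q^{ej/n}T(s)$, and $P^{\otimes n}\vartheta=\omega_\tau(\varpi)\vartheta$ by the second item of Theorem \ref{main}. Any non-zero coefficient of $\vartheta$, with indices $k_1,\dots,k_n$, then gives the identity
$$q^{\frac{e(n-1)}2}\,\omega_\tau(\varpi)^b\;t_{k_n}\cdots t_{k_1}=\Gamma(ns)\cdot\Id_W .$$
Taking determinants and using $\mu=q^e$ proves the formula in this case.

In the remaining case we may assume that $\pi=\tau$ is unitary. Put $D=\det T$ and
$$\Phi=\bigl(\mu^{\frac{1-n}2}\Gamma(ns)\bigr)^n=\Gamma(ns)^{\frac{n(n+1)}2}\,\Gamma(ns+1)^{-\frac{n(n-1)}2}.$$
Up to a monomial, $\Gamma(s)=L(s,\tau'\times\tau'^\vee)/L(1-s,\tau'\times\tau'^\vee)$. Also $\tau\nu^s\simeq\tau$ if and only if $\tau'\nu^{ns}\simeq\tau'$. So $\Phi$ has a pole of order $n^2$ where $\tau\nu^s\simeq\tau$, a zero of order $\frac{n(n\pm1)}2$ where $\tau\nu^s\simeq\tau\nu^{\pm1/n}$, and no other zeros or poles.

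The poles of $T$ can be read from \eqref{cell}, as in Olshanskii's computation \cite{Ol}. The matrix coefficients of $\tau(X)\otimes\tau(X)^{-1}$ are invariant under $F^{*n}$ and compactly supported modulo this group. So the poles are simple and come from $X\to0$. By Schur orthogonality they occur only where $\tau\nu^s\simeq\tau$, and the residue of $T$ at $s=0$ is $\omega_\tau(-1)$ times a positive multiple of the flip of $V\otimes V$.

Where $\tau\nu^s\simeq\tau\nu^{1/n}$, the intertwining operator kills a twist of $L_2$. Where $\tau\nu^s\simeq\tau\nu^{-1/n}$, it kills a twist of $Z_2$, because $\mu^{-1}$ vanishes there. By \eqref{zou} and \eqref{dimz}, $D$ vanishes at these points to order at least $\frac{n(n\pm1)}2$. Thus $D/\Phi$ is a Laurent polynomial in $z$.

Since $D(s)D(-s)=\mu^{-n^2}=\Phi(s)\Phi(-s)$, the quotient $D/\Phi$ is $\pm$ a power of $z$. By Lemma \ref{degree} it is $\pm1$. To find the sign, let $s\to0^+$. The computation of the residue applies also to the linear group and to $\tau'$. So $\Gamma(ns)\sim\kappa s^{-1}$, where $\kappa$ is real and has the sign $\omega_\tau(-1)$, and $\mu^{-1}\sim-\kappa^2s^{-2}$. The flip has determinant $(-1)^{n(n-1)/2}$. Hence both $D$ and $\Phi$ are asymptotic to positive multiples of $(-1)^{n(n-1)/2}\omega_\tau(-1)\,s^{-n^2}$.
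\end{proof}

\begin{cor}
Let $n$ be odd and let $p\nmid n$. Let $\rho_1,\dots,\rho_l$ be cuspidal representations, all but at most one of which have rank prime to $n$. Put $m=\prod_i\dim J(\rho_i)$. The local coefficients matrix of $\rho_1\nu^{s_1}\times\dots\times\rho_l\nu^{s_l}$ attached to a permutation $w$ has determinant
$$\prod_{i<j,\ w(i)>w(j)}\Bigl(\mu(\rho_i,\rho_j,s_i-s_j)^{\frac{1-n}2}\,\Gamma\bigl(\rho_i',\rho_j',n(s_i-s_j),\psi_n\bigr)\Bigr)^{m/n}.$$
\end{cor}

\begin{proof}
By the factorization of intertwining operators it suffices to treat $l=2$. If the second rank is prime to $n$, this is Theorem \ref{det}. If the first is, apply the theorem to $M(\rho_2,\rho_1,-s)=\mu^{-1}M(\rho_1,\rho_2,s)^{-1}$ and use \eqref{plin}.
\end{proof}

For $r=t=1$, Theorem \ref{det} recovers the $GL_2$ formula of \cite{Sz} for this cover, up to the choice of $w$, and extends it to $p=2$.

\subsection{A remark on the remaining cases}

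Theorem \ref{main} covers all ranks and all $p$. We have not computed the ordinary determinant when $p\mid n$, or when neither rank is prime to $n$. For $p\mid n$ the dimension formula \eqref{zou}, on which Lemma \ref{degree} rests, already fails for $k=t=1$. When $\gcd(n,t)>1$ the scalar elements need not act irreducibly on $J(\tau)$, and this irreducibility was used in Lemma \ref{cross} and in the last proof. Covers of even degree are not treated here. For them the Kazhdan--Patterson family has no member with commuting blocks, and \cite{Sz} indicates that additional signs will appear.

\begin{thebibliography}{99}
\bibitem{BJ} D. Ban and C. Jantzen, The Langlands quotient theorem for finite central extensions of $p$-adic groups, \emph{Glas. Mat.} 48 (2013).
\bibitem{Ba} W. Banks, Heredity of Whittaker models on the metaplectic group, \emph{Pacific J. Math.} 185 (1998).
\bibitem{BLS} W. Banks, J. Levy and M. Sepanski, Block-compatible metaplectic cocycles, \emph{J. reine angew. Math.} 507 (1999).
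\bibitem{BBB} B. Brubaker, V. Buciumas and D. Bump, A Yang--Baxter equation for metaplectic ice, arXiv:1604.02206.
\bibitem{De} P. Deligne, Les constantes des \'equations fonctionnelles des fonctions $L$, Lecture Notes in Math. 349 (1973).
\bibitem{FK} Y. Flicker and D. Kazhdan, Metaplectic correspondence, \emph{Publ. Math. IH\'ES} 64 (1986), 53--110.
\bibitem{Ga} F. Gao, Generalized Bump--Hoffstein conjecture for coverings of the general linear groups, arXiv:1612.04879.
\bibitem{GSS} F. Gao, F. Shahidi and D. Szpruch, Local coefficients and gamma factors for principal series of covering groups, \emph{Mem. Amer. Math. Soc.} 283 (2023).
\bibitem{Gi} D. Ginzburg, Tensor product $L$-functions on metaplectic covering groups of $GL_r$, arXiv:1908.07720.
\bibitem{JPSS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, Rankin--Selberg convolutions, \emph{Amer. J. Math.} 105 (1983).
\bibitem{JS} H. Jacquet and J. Shalika, On Euler products and the classification of automorphic representations I, II, \emph{Amer. J. Math.} 103 (1981).
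\bibitem{Ka} E. Kaplan, Rankin--Selberg integrals and $L$-functions for covering groups of general linear groups, \emph{Int. Math. Res. Not.} (2023).
\bibitem{KLZ} E. Kaplan, E. Lapid and J. Zou, Classification of irreducible representations of metaplectic covers of the general linear group over a non-archimedean local field, \emph{Represent. Theory} 27 (2023).
\bibitem{KP} D. Kazhdan and S. Patterson, Metaplectic forms, \emph{Publ. Math. IH\'ES} 59 (1984), 35--142.
\bibitem{LM} E. Lapid and Z. Mao, A conjecture on Whittaker--Fourier coefficients of cusp forms, \emph{J. Number Theory} 146 (2015).
\bibitem{Li} W.-W. Li, La formule des traces pour les rev\^etements de groupes r\'eductifs connexes II, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 45 (2012).
\bibitem{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.
\bibitem{Ol} G. Olshanskii, Intertwining operators and complementary series in the class of representations induced from parabolic subgroups of the general linear group over a locally compact division algebra, \emph{Math. USSR-Sb.} 22 (1974).
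\bibitem{Sh84} F. Shahidi, Fourier transforms of intertwining operators and Plancherel measures for $GL(n)$, \emph{Amer. J. Math.} 106 (1984).
\bibitem{Sh90} F. Shahidi, A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups, \emph{Ann. of Math.} 132 (1990).
\bibitem{Sh10} F. Shahidi, \emph{Eisenstein series and automorphic $L$-functions}, Amer. Math. Soc., 2010.
\bibitem{Su} T. Suzuki, Distinguished representations of metaplectic groups, \emph{Amer. J. Math.} 120 (1998).
\bibitem{Sz} D. Szpruch, A $p$-adic analog of Hasse--Davenport product relation involving $\epsilon$-factors, arXiv preprint (2023).
\bibitem{Wa} J.-L. Waldspurger, Sur les int\'egrales orbitales tordues pour les groupes lin\'eaires: un lemme fondamental, \emph{Canad. J. Math.} 43 (1991).
\bibitem{Z1} J. Zou, Local metaplectic correspondence and applications, arXiv:2209.05852.
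\bibitem{Z2} J. Zou, Gelfand--Graev representation as a Hecke algebra module of simple types of a finite central cover of $GL(r)$, arXiv:2502.07262.
\end{thebibliography}
\end{document}
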